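# The leader of the multi-type TASEP via the reflection principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Bufetov proved that the type of the rightmost particle in the multi-type TASEP with step initial condition, divided by $\sqrt t$, converges to a half-normal law. Their proof uses contour integral formulas from colored vertex models and steepest descent. We give a half-page proof from the definition of the process. It shows that, at each fixed time, the leader's type has exactly the law of the running maximum of a simple random walk. We also give a short elementary proof of their theorem on the expected number of leader changes. As complements, we obtain the joint laws of the leader's type with its position and with the second particle's type, and explain why the two orders of these types are asymptotically equally likely.

## 1. Introduction

### The model

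Each site $x\in\mathbb Z$ carries a particle of type $\eta_t(x)$, and initially $\eta_0(x)=-x$. There is an independent rate-one Poisson clock for each $x$. When clock $x$ rings, the particles at $x$ and $x+1$ are exchanged if $\eta(x)>\eta(x+1)$. On any bounded time interval, the silent clocks almost surely cut $\mathbb Z$ into finite blocks that do not interact. So the process is well defined, and all maxima below exist.

The *leader* is the rightmost particle of nonnegative type. Let $L(t)$ be its type, and let $S(t)$ be the number of changes of $L$ during $[0,t]$.

Replacing all negative types by holes commutes with the dynamics and gives the step initial condition of [BB, §1.1]. Translating the clocks gives
$$
\big(\eta_t(x+y)\big)_{y,t}\ \overset d=\ \big(\eta_t(y)-x\big)_{y,t}\qquad(x\in\mathbb Z).\tag{1}
$$
Hence the type of the "$k$-leader" of [BB], the rightmost particle of type at least $k$, has the same law as the process $k+L$. It suffices to treat $k=0$.

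### Results

Let $W$ be the continuous-time random walk started at $0$ that jumps by $+1$ and by $-1$ at rate one each.

**Theorem 1.** *For every $t\ge0$ and every integer $k\ge0$,*
$$
\mathbb P(L(t)\ge k)=\mathbb P\Big(\max_{s\le t}W_s\ge k\Big)=\mathbb P(W_t\ge k)+\mathbb P(W_t>k).\tag{2}
$$
*As $t\to\infty$, the variable $L(t)/\sqrt t$ converges in distribution to the law with density $\pi^{-1/2}e^{-a^2/4}\,\mathbf 1_{a\ge0}$.*

**Theorem 2.** *As $t\to\infty$, we have $\mathbb E S(t)/\ln t\to 3\sqrt3/(4\pi)$.*

### Previous work

The limit in Theorem 1 is the main theorem of Borodin and Bufetov [BB, Theorems 1.1 and 5.1]. Theorem 2 is [BB, Theorems 1.2 and 5.6]. Theirs are the only earlier proofs we know of, and they have four steps:

1. A duality reduces the problem to a colored TASEP with finitely many particles.
2. Its transition probabilities are written as contour integrals, by degenerating a formula from the spectral theory of colored vertex models [BW].
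3. The particle positions are summed out and residues are taken.
4. The resulting single or double integral is analyzed by steepest descent.

The link between the multi-type TASEP and coalescing walks is known. It appears in Kuan [K] and in [BB, §6], where it is used to deduce results on coalescing walks and voter models from the leader theorems. Reducing questions about coalescing systems to a few noncolliding walks is also a standard idea; see [DbA] and, for recent general formulas, [Ś].

### What is new

Our contribution is the proofs, which avoid all four steps above and use no result of [BB].

- Theorem 1 follows from one pathwise observation, the reflection principle and the ordinary central limit theorem. It also identifies the law of $L(t)$ at every finite time.
- Theorem 2 follows from the reflection principle for three walks and the same central limit theorem.

Section 4 is not needed for either theorem. It treats the two joint laws studied in [BB, Theorems 5.2 and 5.4] and answers the question in [BB, Remark 5.5].

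## 2. Proof of Theorem 1

Let $X_k(t)$ be the position of the rightmost particle of type at least $k$. Then $X_k(0)=-k$, the leader is at $X_0(t)$, and
$$
L(t)\ge k\quad\Longleftrightarrow\quad X_k(t)=X_0(t).\tag{3}
$$

**Observation.** *The position $X_k$ increases by one whenever clock $X_k$ rings, and it never moves otherwise.*

Indeed, all types to the right of $X_k$ are smaller than $k$, so a ring of clock $X_k$ always produces an exchange. A ring of clock $X_k-1$ can only raise the type at $X_k$. Every other clock acts strictly to the left or strictly to the right of $X_k$.

Thus $X_0$ and $X_k$ obey different clocks until they meet, and the same clock afterwards. The gap $X_0-X_k$ therefore starts at $k$, jumps by $\pm1$ at rate one each, and is absorbed at $0$. In other words, it has the law of $k-W$ stopped at $0$. By (3), this gives the first equality in (2).

The second equality is the reflection principle. Reflecting $W$ after its first visit to $k$ gives
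$$
\mathbb P\Big(\max_{s\le t}W_s\ge k,\ W_t<k\Big)=\mathbb P(W_t>k).
$$

Finally, $W_t$ is the difference of two independent Poisson variables of mean $t$, so $W_t/\sqrt t\Rightarrow\mathcal N(0,2)$. Taking $k=\lceil a\sqrt t\,\rceil$ in (2), for $a\ge0$, we obtain
$$
\mathbb P\big(L(t)\ge a\sqrt t\big)\longrightarrow 2\,\mathbb P\big(\mathcal N(0,2)\ge a\big)=\frac1{\sqrt\pi}\int_a^\infty e^{-u^2/4}\,du.\qquad\blacksquare
$$

## 3. Proof of Theorem 2

A *Poisson walk* jumps by $+1$ at rate one. Write $p_t(n)=e^{-t}t^n/n!$ for $n\ge0$, and $p_t(n)=0$ for $n<0$. We use the reflection principle in the following form.

**Karlin–McGregor formula** [KM]. *Start independent Poisson walks at $x_1>\dots>x_d$. The probability that no two have met by time $t$, and that they are then at $n_1>\dots>n_d$, is $\det[p_t(n_j-x_i)]_{i,j=1}^d$.*

To see this, expand the determinant as a signed sum over families of paths. Exchanging the two paths involved in the first meeting, from that time on, cancels all families that meet. The remaining families keep their order and have sign $+1$.

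### Step 1. The rate of leader changes

The leader changes exactly when its left neighbor has a larger type and that neighbor's clock rings. Since the clocks have rate one,
$$
\mathbb ES(t)=\int_0^t r(s)\,ds,
$$
where $r(t)$ is the probability that the leader's left neighbor has a larger type than the leader at time $t$. As $0\le r\le1$, it suffices to show that $t\,r(t)\to3\sqrt3/(4\pi)$.

Put $M_t(x)=\max_{y\ge x}\eta_t(y)$. The leader is at $x-1$ and has a larger left neighbor if and only if
$$
M_t(x-2)>M_t(x-1)\ge0>M_t(x).
$$
Summing over $x$ and using (1) gives
$$
\begin{aligned}
r(t)&=\sum_{x\in\mathbb Z}\mathbb P\big(M_t(-2)>M_t(-1)\ge x>M_t(0)\big)\\
&=\mathbb E\big[M_t(-1)-M_t(0)\,;\ M_t(-2)>M_t(-1)>M_t(0)\big].
\end{aligned}\tag{4}
$$

### Step 2. Three walks

A ring of clock $y-1$ replaces $M(y)$ by $M(y-1)$ and changes no other value of $M$. We can therefore find $M_t(x)$ by tracing it back in time, as in the voter model [HL]. Start at $x$ at time $t$, and step from $y$ to $y-1$ at each ring of clock $y-1$. If the path ends at $y$ at time $0$, then $M_t(x)=M_0(y)=-y$.

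The time-reversed clocks are again independent Poisson processes. So the negatives of the paths from $-2,-1,0$ are Poisson walks started at $2,1,0$. They move independently until two meet, and walks that meet stay together. Hence, for $l>m>n$, the probability that $(M_t(-2),M_t(-1),M_t(0))=(l,m,n)$ is
$$
\begin{aligned}
q_t(l,m,n)&:=\det\begin{pmatrix}p_t(l-2)&p_t(m-2)&p_t(n-2)\\ p_t(l-1)&p_t(m-1)&p_t(n-1)\\ p_t(l)&p_t(m)&p_t(n)\end{pmatrix}\\[4pt]
&=t^{-3}(l-m)(m-n)(l-n)\,p_t(l)p_t(m)p_t(n).
\end{aligned}\tag{5}
$$
The last equality is Vandermonde's determinant, because $p_t(j-1)=p_t(j)\,j/t$ and $p_t(j-2)=p_t(j)\,j(j-1)/t^2$. This evaluation is standard; compare [KOR].

Let $N_1,N_2,N_3$ be independent Poisson variables of mean $t$. Write $g_+=\max(g,0)$ and set
$$
G_t=N_1-N_2,\qquad H_t=N_2-N_3,\qquad D(g,h)=g_+h_+(g+h).
$$
Then (4) and (5) give the exact formula
$$
r(t)=t^{-3}\,\mathbb E\big[H_t\,D(G_t,H_t)\big].\tag{6}
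$$

### Step 3. The limit

By the central limit theorem, $(G_t,H_t)/\sqrt t\Rightarrow(G,H)$, a centered Gaussian pair with variances $2$ and covariance $-1$. Each moment of $(N_i-t)/\sqrt t$ is bounded for $t\ge1$, so expectations of continuous functions of polynomial growth converge. Since $hD(g,h)$ is homogeneous of degree four, (6) yields
$$
t\,r(t)\to\mathbb E[H\,D(G,H)].
$$

Let $(R,\theta)$ be the polar coordinates of a standard planar Gaussian vector. Thus $\theta$ is uniform and independent of $R$, and $\mathbb ER^4=8$. We may take
$$
H=\sqrt2R\sin\theta,\qquad G=\sqrt2R\sin(\tfrac\pi3-\theta),\qquad G+H=\sqrt2R\sin(\tfrac\pi3+\theta).
$$
Both $G$ and $H$ are positive exactly when $0<\theta<\pi/3$. Using $4\sin\theta\,\sin(\frac\pi3-\theta)\sin(\frac\pi3+\theta)=\sin3\theta$, we get
$$
\mathbb E[H\,D(G,H)]=\frac{8}{2\pi}\int_0^{\pi/3}\sin\theta\,\sin3\theta\,d\theta=\frac4\pi\Big[\sin^3\theta\cos\theta\Big]_0^{\pi/3}=\frac{3\sqrt3}{4\pi}.\qquad\blacksquare
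$$

The same Gaussian integral occurs as a persistence constant for the two-species PushASEP in [ACLM, §3.2].

## 4. Complements: joint laws

### 4.1. The leader's type given its position

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $N$ be Poisson with mean $t$.

**Proposition 3.** *For $t>0$ and integers $x\ge0$, $k\ge1$,*
$$
\mathbb P\big(L(t)\ge k\mid X_0(t)=x\big)=\mathbb P(N\ge x+k)+\frac{p_t(x+k)}{p_t(x)}\,\mathbb P(N<x).
$$
*For fixed $y\in\mathbb R$, the law of $L(t)/\sqrt t$ given $X_0(t)=\lfloor t+y\sqrt t\rfloor$ converges to the law with density*
$$
\phi(y+a)\Big(1+(y+a)\frac{\Phi(y)}{\phi(y)}\Big)\mathbf 1_{a\ge0}.
$$

*Proof.* By Section 2 and the Karlin–McGregor formula for two walks,
$$
\mathbb P\big(L(t)<k,\ X_0(t)=x\big)=\sum_{z<x}\big[p_t(x)p_t(z+k)-p_t(x+k)p_t(z)\big].
$$
Divide by $\mathbb P(X_0(t)=x)=p_t(x)$ and take the complement to get the first claim.

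Now take $x=\lfloor t+y\sqrt t\rfloor$ and $k=\lceil a\sqrt t\,\rceil$ with $a>0$. Then
$$
\frac{p_t(x+k)}{p_t(x)}=\prod_{i=1}^k\frac t{x+i}\longrightarrow e^{-ay-a^2/2}=\frac{\phi(y+a)}{\phi(y)}.
$$
So the conditional tail tends to $1-\Phi(y+a)+\Phi(y)\phi(y+a)/\phi(y)$, which is the tail of the stated density. $\blacksquare$

This is [BB, Theorem 5.2]. Our limiting tail agrees with the one in their proof; in their displayed density, $\sqrt\pi/2$ should read $\sqrt{\pi/2}$.

### 4.2. The first two particles

Let $L_2(t)$ be the type of the second rightmost particle of nonnegative type. Borodin and Bufetov found the joint limit of $(L,L_2)/\sqrt t$ by steepest descent and computer algebra [BB, Theorem 5.4]. Integrating it, they obtained $\mathbb P(L>L_2)\to1/2$, and they asked for a conceptual explanation or a shorter proof [BB, Remark 5.5].

We write the limiting density as a Gaussian expectation, rather than in terms of error functions. In this form, the value $1/2$ comes from the symmetry $(G,H)\overset d=(H,G)$ between the two gaps of three walks.

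For $a,b\ge0$, put $d=|a-b|$ and
$$
w(g,h;a,b)=\begin{cases}(g-d)_+\,\mathbf 1_{h>b},&a>b,\\[2pt] \big(\min(h,\,g+h-d)-\max(a,\,h-d)\big)_+,&a<b.\end{cases}
$$
In the second case, $w$ is the length of the interval $\{y:\ a<y\le h<y+d\le g+h\}$.

**Theorem 4.** *For $t>0$ and distinct integers $j,k\ge0$,*
$$
\mathbb P\big(L(t)=j,\ L_2(t)=k\big)=t^{-3}\,\mathbb E\big[D(G_t,H_t)\,w(G_t,H_t;j,k)\big].\tag{7}
$$
*The pair $(L(t),L_2(t))/\sqrt t$ converges in distribution to the law on $[0,\infty)^2$ with density*
$$
\rho(a,b)=\mathbb E[D(G,H)\,w(G,H;a,b)].
$$
*Moreover, $\mathbb P(L(t)>L_2(t))\to1/2$.*

Here, and only here, we use the color-position symmetry of Amir, Angel and Valkó [AAV, Theorem 1.4]. It states that $(-\eta_t(x))_x\overset d=(\eta_t^{-1}(-x))_x$ for fixed $t$. The law of the process is also invariant under changing the signs of both positions and types. Together these give $\eta_t\overset d=\eta_t^{-1}$.

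*Proof.* **Reduction to three particles.** Let $A=\eta_t(-2)$, and let $B>C$ be the two largest types at sites to the right of $-2$. Summing over the position $x-2$ of the second particle and using (1), we find
$$
\begin{aligned}
\mathbb P(L(t)=j,\ L_2(t)=k)&=\sum_x\mathbb P(A=k+x,\ B=j+x,\ C<x)\\
&=\mathbb P(A-B=k-j,\ B-C>j).
\end{aligned}\tag{8}
$$

Since $\eta_t\overset d=\eta_t^{-1}$, we may instead regard $A$ as the position of the particle of type $-2$, and $B>C$ as the positions of the two rightmost particles of larger type. The triple starts at $(2,1,0)$. As long as $A>C$, it is a three-particle TASEP in which $B$ and $C$ have equal priority and can overtake $A$. Once $A<C$, this inequality persists.

For $x>y>z$, let
$$
u_t(x,y,z)=\mathbb P\big((A,B,C)=(x,y,z)\big),\qquad v_t(x,y,z)=\mathbb P\big((B,A,C)=(x,y,z)\big).
$$
We claim that, with $q_t$ the determinant in (5),
$$
u_t(x,y,z)=\sum_{l\ge x}\sum_{m\ge y}q_t(l,m,z),\qquad v_t(x,y,z)=\sum_{l\ge x}(l-x)\,q_t(l,y,z).\tag{9}
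$$
Formulas of this kind, and the following way of checking them, go back to [Sch, CS].

**Verification of (9).** The forward equations say that both $F=u$ and $F=v$ satisfy
$$
\partial_tF(x,y,z)=F(x-1,y,z)+F(x,y-1,z)+F(x,y,z-1)-3F(x,y,z)\tag{10}
$$
for $x>y>z$, with the boundary conventions
$$
\begin{aligned}
u(y,y,z)&=0,& u(x,z,z)&=u(x,z+1,z),\\
v(x,z,z)&=0,& v(y,y,z)&=v(y+1,y,z)+u(y+1,y,z).
\end{aligned}
$$
The zeros remove nonexistent incoming jumps. The terms $u(x,z+1,z)$ and $v(y+1,y,z)$ cancel the rates of blocked jumps. The term $u(y+1,y,z)$ accounts for $B$ overtaking $A$.

The determinant $q_t$ is antisymmetric and satisfies (10) on all of $\mathbb Z^3$. The sums in (9) then satisfy (10) too; the Poisson tails justify termwise differentiation. The first three boundary conditions follow at once from antisymmetry. Antisymmetry also cancels the terms with $m\ge x$ in the first sum, so for $x>y$ that sum equals
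$$
\sum_{l\ge x>m\ge y}q_t(l,m,z).\tag{11}
$$
Hence the proposed values of $u(y+1,y,z)$ and of $v(y,y,z)-v(y+1,y,z)$ both equal $\sum_{l>y}q_t(l,y,z)$. This is the fourth condition.

On decreasing triples, $q_0$ is the indicator of $(2,1,0)$. So the sums have the correct initial values $u_0=\mathbf 1_{(2,1,0)}$ and $v_0=0$. They are bounded on $\{x>y>z\}$, locally uniformly in $t$. The forward equations are given by a bounded operator on $\ell^\infty$, so such a solution is unique. This proves (9).

**The exact formula.** If $j>k$, then (8) is the sum of $v_t(x,y,z)$ over $x-y=j-k$ and $y-z>k$. If $j<k$, it is the sum of $u_t(x,y,z)$ over $x-y=k-j$ and $y-z>j$. Insert (9) and (11). In both cases the coefficient of $q_t(l,m,n)$, for $l>m>n$, is $w(l-m,m-n;j,k)$. Now (5) gives (7).

**The limit.** For positive integers $g,h$, direct counting gives
$$
\sum_{j>k\ge0}w(g,h;j,k)=h\binom g2,\qquad \sum_{k>j\ge0}w(g,h;j,k)=g\binom{h+1}2.
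$$
The second sum counts the integer triples $(j,y,x)$ with $0\le j<y\le h<x\le g+h$. By (7) and the convergence used in Step 3 of Section 3,
$$
\begin{aligned}
\mathbb P(L(t)>L_2(t))&\to\tfrac12\,\mathbb E\big[D(G,H)\,G^2H\big],\\
\mathbb P(L(t)<L_2(t))&\to\tfrac12\,\mathbb E\big[D(G,H)\,GH^2\big].
\end{aligned}\tag{12}
$$
The two limits sum to one, and exchanging $G$ with $H$ shows that they are equal. So each is $1/2$.

For real $g,h>0$, the integrals of $w$ over $\{a>b\ge0\}$ and $\{b>a\ge0\}$ are likewise $g^2h/2$ and $gh^2/2$. By (12), $\rho$ therefore has total mass one. The function $w$ is homogeneous of degree one in its four arguments, lies between $0$ and $g_+$, and is continuous wherever $a\ne b$ and $h\ne b$. Thus (7), the central limit theorem and the moment bounds give
$$
t\,\mathbb P\big(L(t)=\lfloor a\sqrt t\rfloor,\ L_2(t)=\lfloor b\sqrt t\rfloor\big)\to\rho(a,b)\qquad(a\ne b).
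$$
Scheffé's lemma now yields convergence in distribution. $\blacksquare$
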